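\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ZZ{\mathbb{Z}}
\def\ep{\varepsilon}

\begin{document}

\title{Short proofs of survival and extinction\\ in the sterile insect model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Durrett studied a contact process in which sterile individuals block vacant sites at rate $\alpha$ and release them at rate $\theta\alpha$. They showed that in two dimensions it survives for small $\alpha$ if $\theta/(1+\theta)$ exceeds the site percolation threshold and the birth rate exceeds the critical value of the contact process on $\ZZ$. We give a short proof, in which one path carries the population from each block to the next. We also replace their two proofs of extinction by a single argument that works in every dimension under a weaker hypothesis.
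\end{abstract}

\section{Introduction}

The sterile insect technique, which goes back to Knipling, suppresses a pest by flooding its habitat with individuals that cannot reproduce. In 2020 Huang and Durrett \cite{HD} proposed a model in which the two kinds of insect compete for space. Each site of $\ZZ^d$ is fertile (state 1), vacant (state 0) or sterile (state $-1$). Writing $N_1$ for the number of fertile nearest neighbors of a site, the process $\xi_t$ has rates
\begin{center}
\begin{tabular}{clccl}
$0\to1$ & at rate $\lambda N_1$ & \qquad & $0\to-1$ & at rate $\alpha$\\
$1\to0$ & at rate $1$ & & $-1\to0$ & at rate $\theta\alpha$
\end{tabular}
\end{center}
where $\lambda,\theta,\alpha>0$. The process \emph{survives} if with positive probability there are 1's at all times.

The part of \cite{HD} that its authors single out concerns small $\alpha$, when the $-1$'s form a slowly changing environment. It consists of a survival theorem (Theorem 3 there) and two extinction theorems (Theorems 4 and 5). Our main purpose is a simpler proof of the survival theorem, and we prove the other two as well. We do not revisit their Bezuidenhout--Grimmett argument for the critical process.

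Several related systems have been studied. In 2008 Remenik \cite{Rem} considered the variant in which 1's can also be blocked. The case $\theta\alpha=1$ of the present model appears in work of Velasco \cite{Vel} and of Alvarenga and Deshayes \cite{AD} on inherited sterility. Linker and Remenik \cite{LR} let the edges open and close, rather than the sites. For their model, Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} used a multiscale argument to prove extinction when the environment is slow and subcritical. They also proved survival when it is supercritical, and in 2026 Deshayes and Marchand \cite{DM} gave another proof of this. Both survival arguments take $\lambda$ large. The difficulty in \cite{HD} is to reach every $\lambda>\lambda_{con}(\ZZ)$, the critical value of the contact process on $\ZZ$.

\subsection{Tools for the block constructions}

We quote three classical results, all of which \cite{HD} also relies on. Let $p_c(\ZZ^d)$ be the threshold for site percolation. The constants $C,c>0$ may change from line to line.

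\begin{itemize}
\item[(I)] \textbf{Edge speed} (\cite[Theorem 4]{DG}). Let $r_t$ be the rightmost particle of the contact process on $\ZZ$ started from $(-\infty,0]$. If $\lambda>\lambda_{con}(\ZZ)$, there is a $v>0$ such that for each $\delta>0$ we have $P(|r_t-vt|\ge\delta t)\le Ce^{-ct}$.

\item[(II)] \textbf{Site percolation} (\cite{AB,Kes,Men,Rus}). Let sites of $\ZZ^d$ be open independently with probability $p$. If $p<p_c(\ZZ^d)$, the probability of an open path from the origin to distance $n$ is at most $Ce^{-cn}$. If $d=2$ and $p>p_c(\ZZ^2)$, the same bound holds for closed paths with diagonal steps allowed.

\item[(III)] \textbf{Dependent oriented percolation} (\cite[Theorem 4.1]{StF}, \cite{LSS}). For each $k$ there is an $\ep_k>0$ with the following property. Suppose each point of $\ZZ_+^2$ is good with probability at least $1-\ep_k$, and the states of any two sets at distance more than $k$ are independent. Then with positive probability there is an infinite path of good points that starts at the origin and takes steps $e_1=(1,0)$ and $e_2=(0,1)$.
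\end{itemize}

\subsection{Survival for small $\alpha$ in $d=2$}

\begin{theorem}\label{surv}
Let $d=2$, $\theta/(1+\theta)>p_c(\ZZ^2)$ and $\lambda>\lambda_{con}(\ZZ)$. There is an $\alpha_0>0$ such that for $\alpha<\alpha_0$ the process survives from every initial configuration that contains a $1$.
\end{theorem}

The proof has three ingredients; see Figure \ref{fig}.

\begin{itemize}
\item Each $z\in\ZZ_+^2$ is given a rectangle, alternately horizontal and vertical, and a time interval. The rectangle has a crossing $\gamma_z$ that contains no $-1$'s during that interval.

\item The first $N$ sites of $\gamma_z$ form a \emph{refuge}, in which one infection path lasts for the whole interval.

\item The crossings of neighboring rectangles contain a self-avoiding path that starts with one refuge and ends with the other. An infection path that runs its length must meet the paths in both refuges, and so joins them.
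\end{itemize}

Two ideas come from \cite{HD}: treating an open crossing as an interval of $\ZZ$, and moving north or east at each time step so that the dependence has bounded range. In that paper a block passes on a configuration from which the contact process is likely to survive. To recreate such a configuration, each crossing is covered with a lattice of parallelograms, and the process is restarted repeatedly at each junction. Here the junction is an ordinary interior point of one path, so none of this is needed. The block event does not involve the configuration, and transmission between good blocks is deterministic.

Alternating rectangles are a standard device in planar percolation. Storing the infection in line segments and coupling by crossing paths are also familiar; see Mountford, Mourrat, Valesin and Yao \cite{MMVY}.

\subsection{Extinction for small $\alpha$}

\begin{theorem}\label{die}
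Let $d\ge1$ and $\rho=1/(1+\theta+2d\lambda\theta)$, and suppose $1-\rho<p_c(\ZZ^d)$. If $\alpha$ is small then, from any initial configuration, almost surely $\xi_t$ has no $1$'s in $[-t^2,t^2]^d$ for all large $t$. If there are finitely many $1$'s initially, they die out almost surely.
\end{theorem}

In $d=1$ the hypothesis always holds, and we recover Theorem 4 of \cite{HD}. Their Theorem 5 treats $d=2$ under the stronger assumption $1-\rho<p_0$, for a constant $p_0<p_c(\ZZ^2)$ that depends on $\lambda$.

As in \cite{HD}, we produce $-1$'s by comparison with independent three-state chains and use them to create empty space-time blocks. The saving comes from fixing the width of the blocks before letting $\alpha\to0$. We then finish by counting chains of bad blocks, a standard method (see e.g.\ \cite{BGS}), and need no shape theorem.

\subsection{Plan of the paper}

Section \ref{sec:gr} constructs the process and records three elementary properties of its paths. Theorem \ref{surv} is proved in Section \ref{sec:surv} and Theorem \ref{die} in Section \ref{sec:die}. These two sections are independent of each other.

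\section{Graphical representation}\label{sec:gr}

We build $\xi_t$ from independent Poisson processes, whose points we call \emph{marks}.
\begin{itemize}
\item \emph{Arrows} from $x$ to each neighbor $y$ occur at rate $\lambda$. They turn a 0 at $y$ into a 1 if $x$ is in state 1. An arrow counts as a mark at $y$.
\item \emph{Deaths} at $x$ occur at rate 1 and turn a 1 into a 0.
\item \emph{Blocking marks} at $x$ occur at rate $\alpha$ and turn a 0 into a $-1$.
\item \emph{Clearing marks} at $x$ occur at rate $\theta\alpha$ and turn a $-1$ into a 0.
\end{itemize}
In all other cases a mark has no effect.

An \emph{infection path} is a right-continuous function from a time interval to $\ZZ^d$ that jumps only along arrows and meets no death. These are the paths of the ordinary contact process. Every 1 at time $t$ has a \emph{line of ancestors}, which is an infection path on $[0,t]$ along which $\xi=1$.

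Call $x$ \emph{free} at time $t$ if it has had a clearing mark in $[0,t]$ and no blocking mark since. Whatever the initial configuration, a free site is not in state $-1$. Freedom is independent from site to site, is independent of the arrows and deaths, and satisfies
\begin{equation}\label{free}
P(x\text{ is free throughout }[t,t+u])=\frac{\theta}{1+\theta}\bigl(1-e^{-(1+\theta)\alpha t}\bigr)e^{-\alpha u}.
\end{equation}

\begin{itemize}
\item[(P1)] \emph{If an infection path starts at a $1$ and is always at a free site, then $\xi=1$ all along it.} Indeed, only a death removes a 1, and each jump lands on a 0 or a 1.

\item[(P2)] \emph{If $f,g$ are infection paths on $\ZZ$ with $f\le g$ at one time and $f\ge g$ at another, then they meet in between.} Almost surely no two arrows are simultaneous, so $f-g$ changes by at most 1 at a time. At the meeting point we may switch from either path to the other.

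\item[(P3)] \emph{The probability that $n$ given directed edges carry arrows at increasing times, within a given interval of length $t$, is at most $(\lambda t)^n/n!$.} This is the expected number of such sequences of arrows.
\end{itemize}

\section{Proof of Theorem \ref{surv}}\label{sec:surv}

Throughout this section $N$ is a large integer and $T=N^3$.

\subsection{The contact process on an interval}

Part (b) of the next lemma is a weak form of a theorem of Durrett and Schonmann \cite{DS}. To keep (I) as our only input on the contact process, we prove it by a stripped-down version of the construction in \cite{DG}.

\begin{lemma}\label{interval}
Let $\lambda>\lambda_{con}(\ZZ)$. As $N\to\infty$, the following events have probability tending to $1$, uniformly in $1\le\ell\le 42N^2$.
\begin{itemize}
\item[(a)] Some infection path in $\{0,\dots,\ell\}$ goes from $0$ to $\ell$ during $[0,T]$.
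\item[(b)] Some infection path stays in a given interval of $N$ sites throughout $[0,2T]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (I), $P(r_T\ge 42N^2)\to1$. Take an infection path from $(-\infty,0]$ at time 0 to $r_T$ at time $T$. Stop it when it first reaches $\ell$, and discard what precedes its last stay at 0.

(b) Let $m=\lfloor\sqrt N\rfloor$, $L=2m/v$ and $n=\lfloor N/3\rfloor$. We may assume the interval contains $[-n,n]$. A \emph{right stroke} is an infection path $f:[0,2L]\to[-n,n]$ with
$$
f(0)\le -m,\qquad |f(L)|<m,\qquad f(2L)\ge m.
$$
A \emph{left stroke} is the mirror image of a right stroke.

We first show that a right stroke exists with probability at least $1-Ce^{-c\sqrt N}$. By (I), with such probability:
\begin{itemize}
\item the right edge started from $(-\infty,-2m]$ at time 0 is less than $m$ at time $L$ and at least $3m/2$ at time $2L$;
\item the right edge started from $(-\infty,-m]$ at time $L$ is less than $3m/2$ at time $2L$.
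\end{itemize}
Let $f$ be an infection path from $(-\infty,-2m]$ at time 0 to the first of these edges at time $2L$. Then $f(2L)\ge3m/2$ and $f(L)<m$. Also $f(L)>-m$, by the bound on the second edge. If $f$ ever left $[-n,n]$, it would cross $[m,n]$ or $[-n,-m]$ in one direction or the other. By (P3) this has probability at most $4(2\lambda L)^{n-m}/(n-m)!$, which is less than $e^{-N}$ for large $N$.

By a union bound, with probability tending to 1 there is a stroke $f_k$ on $[kL,(k+2)L]$ for every $0\le k\le 2T/L$, going right for even $k$ and left for odd $k$. For even $k$,
$$
f_k<m\le f_{k+1}\ \text{ at time }(k+1)L,\qquad f_k\ge m>f_{k+1}\ \text{ at time }(k+2)L,
$$
and odd $k$ is symmetric. By (P2), $f_k$ meets $f_{k+1}$ during $[(k+1)L,(k+2)L]$. Switching to the next stroke at each of these meetings gives the required path.
\end{proof}

\subsection{Crossings and refuges}

Fix $p$ with $p_c(\ZZ^2)<p<\theta/(1+\theta)$. Choose $t_0$ so that $\frac{\theta}{1+\theta}(1-e^{-(1+\theta)t_0})>p$, and put $s=t_0/\alpha$. For $z=(i,j)\in\ZZ_+^2$ let $|z|=i+j$ and define
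$$
I_z=[\,s+|z|T,\ s+(|z|+2)T\,],\qquad
R_z=Nz+\begin{cases}[-3N,3N]\times[-N,N]&|z|\text{ even},\\ [-N,N]\times[-3N,3N]&|z|\text{ odd}.\end{cases}
$$
Let $\gamma_z$ be a self-avoiding path in $R_z$ that joins the two short sides and whose sites are free throughout $I_z$, if there is one. If there are several, take the first in a fixed ordering. The \emph{refuge} $S_z$ consists of the first $N$ sites of $\gamma_z$.

Call $w=z+e_1$ and $w=z+e_2$ the \emph{successors} of $z$. The rectangles $R_z$ and $R_w$ form a cross, in which each extends at least $N$ beyond the other at both ends. So if $\gamma_z$ and $\gamma_w$ exist they share a site, while $S_z$ lies outside $R_w$ and $S_w$ lies outside $R_z$.

Define $\pi_{zw}$ by following $\gamma_z$ until it first hits $\gamma_w$, and then following $\gamma_w$ backwards to its first site. This path is self-avoiding, begins with $S_z$, and ends with $S_w$ reversed. It has at most $2(6N+1)(2N+1)\le42N^2$ sites. All of them are free throughout $I_z\cap I_w$, which is the second half of $I_z$ and the first half of $I_w$.

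\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72]
\draw (-3,-1) rectangle (3,1);
\draw (0,-3) rectangle (2,3);
\draw (1,0)--(2,-0.4)--(3,0.1);
\draw (1,0)--(1.4,1.5)--(0.9,3);
\draw[ultra thick] (-3,0.2)--(-2,-0.2)--(-0.8,0.4)--(1,0)--(0.7,-1)--(1.2,-2)--(0.8,-3);
\node at (-1.5,1.4) {$R_z$};
\node at (2.6,2.5) {$R_w$};
\node at (-2.5,0.55) {$S_z$};
\node at (1.55,-2.55) {$S_w$};
\node at (-0.7,-0.3) {$\pi_{zw}$};
\begin{scope}[shift={(6,-3)}]
\draw (0,0)--(6,0);
\draw (0,0) rectangle (1,4);
\draw (5,2) rectangle (6,6);
\draw[dashed] (0,2)--(6,2);
\draw[dashed] (0,4)--(6,4);
\draw[thick] (0.5,0)--(0.8,0.8)--(0.2,1.7)--(0.7,2.8)--(0.3,3.5)--(0.6,4);
\draw[thick] (5.4,2)--(5.8,2.7)--(5.3,3.9)--(5.8,5)--(5.4,6);
\draw[thick,->] (0,2.2)--(2,2.6)--(1.7,2.8)--(4,3.2)--(6,3.7);
\node at (0.5,4.4) {$f_z$};
\node at (6.5,5) {$f_w$};
\node at (3,3.45) {$g$};
\node at (0.5,-0.45) {$S_z$};
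\node at (5.5,-0.45) {$S_w$};
\node at (3,-0.45) {$\pi_{zw}$};
\end{scope}
\end{tikzpicture}
\caption{Left: the path $\pi_{zw}$, drawn thick. Right: the same path straightened out, with time running upward. The dashed lines bound $I_z\cap I_w$.}
\label{fig}
\end{figure}

\subsection{The block construction}

An infection path runs \emph{along} a self-avoiding path if it uses only the sites of that path and arrows between consecutive sites. Call $z$ \emph{good} if $\gamma_z$, $\gamma_{z+e_1}$ and $\gamma_{z+e_2}$ exist and
\begin{itemize}
\item[(i)] some infection path along $S_z$ is defined on all of $I_z$;
\item[(ii)] for each successor $w$, some infection path along $\pi_{zw}$ goes from its first site to its last during $I_z\cap I_w$.
\end{itemize}

\begin{lemma}\label{good}
Given $\ep>0$, we can choose $N$ and then $\alpha_0$ so that for $\alpha<\alpha_0$ every $z$ is good with probability at least $1-\ep$.
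\end{lemma}

\begin{proof}
Given $N$, by \eqref{free} we can choose $\alpha_0$ so that for $\alpha<\alpha_0$ and all $z$, each site is free throughout $I_z$ with probability at least $p$. If $\gamma_z$ does not exist, then the sites without this property contain a path, with diagonal steps allowed, joining the long sides of $R_z$. By (II) this has probability at most $CNe^{-cN}$.

Now condition on the blocking and clearing marks. This fixes the crossings and does not affect the arrows and deaths. Along a self-avoiding path these form the graphical representation of the contact process on an interval. By Lemma \ref{interval}, (i) and (ii) fail with probability tending to 0 as $N\to\infty$, uniformly in $z$, $\alpha$ and the crossings.
\end{proof}

For each good $z$ fix a path $f_z$ as in (i). Call a good point $z$ \emph{wet} if $f_z$ is at a site in state 1 at the midpoint of $I_z$.

\begin{lemma}\label{pass}
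Every good successor $w$ of a wet point $z$ is wet.
\end{lemma}

\begin{proof}
Identify $\pi_{zw}$ with an interval of $\ZZ$, with $S_z$ at the left end and $S_w$ at the right. Let $g$ be the path in (ii). Since $g$ goes from one end to the other, it meets $f_z$ by (P2). At that moment it is in $S_z$, to the left of $f_w$, so by (P2) it later meets $f_w$. Following $f_z$, then $g$, then $f_w$, we get an infection path through free sites from $f_z$ at the midpoint of $I_z$ to $f_w$ at the midpoint of $I_w$. Now apply (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{surv}]
Whether $z$ is good depends only on the marks at sites of $Nz+[-4N,4N]^2$. So the range of dependence is 8 in the sup norm, for all $N$ and $\alpha$. Apply Lemma \ref{good} with $\ep=\ep_8$. By (III), the event $G$ that an infinite path of good points starts at the origin has positive probability.

Suppose first that $\xi_0=1$ on $R_0$. The event that $R_0$ has no deaths during $[0,s]$ has positive probability. It is independent of $G$, which involves only deaths after time $s$. When both occur, $\xi_s=1$ on $R_0$, so the origin is wet by (P1). By Lemma \ref{pass} every point of the infinite path is wet. Thus there are 1's at arbitrarily large times, and hence at all times.

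Finally, start from any configuration containing a 1, and take a finite connected set containing that site and $R_0$. With positive probability, during $[0,1]$ this set has no deaths or blocking marks, all its sites are cleared, and then arrows fill it with 1's. The Markov property at time 1 completes the proof.
\end{proof}

\section{Proof of Theorem \ref{die}}\label{sec:die}

\subsection{Empty blocks}

For $t\ge u$ let $\hat\xi^u_t(x)$ be the chain that starts in state 1 at time $u$ and obeys the marks at $x$, treating every arrow as if it came from a 1. These chains are independent for different $x$. Each mark preserves the inequality $\xi_t(x)\le\hat\xi^u_t(x)$. The chain jumps from 0 to 1 at rate $2d\lambda$, so by detailed balance the equilibrium probability of $-1$ is $\rho$.

Suppose the only marks at $x$ in a unit time interval are a death followed by a blocking mark. Then the chain ends the interval at $-1$, whatever its previous state. For $\alpha\le1$ this has probability at least $c\alpha$. Coupling with a stationary copy gives
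$$
P(\hat\xi^u_t(x)=-1)\ge\rho-(1-c\alpha)^{\lfloor t-u\rfloor}.
$$
Fix $p$ with $1-\rho<p<p_c(\ZZ^d)$. Choose $\beta>0$ small and then an integer $M$ large, so that $(\rho-e^{-c(M\beta-1)})e^{-2\theta\beta}\ge1-p$. With $\tau=\beta/\alpha$ and $U=M\tau$, we get
\begin{equation}\label{blocked}
P(\hat\xi^u(x)=-1\text{ throughout }[t,t+2\tau])\ge1-p\qquad\text{for }t\ge u+U,\ \alpha\le1.
\end{equation}

For an integer $K$ and $z\in\ZZ^d$, let $Q_z=Kz+[0,K)^d$ and $\Lambda_z=Kz+[-K,2K)^d$. For $n\ge2$ the \emph{block} $(z,n)$ is the set $Q_z\times[nU,(n+1)U)$. Its time interval is covered by the second halves of the windows
$$
W_j=[\,nU+(j-1)\tau,\ nU+(j+1)\tau\,],\qquad 0\le j<M.
$$
Call a site \emph{$j$-open} unless its chain $\hat\xi^{(n-2)U}$ equals $-1$ throughout $W_j$. Call the block \emph{clean} if for every $j$:
\begin{itemize}
\item[(i)] no path of $j$-open sites in $\Lambda_z$ joins $Q_z$ to the inner boundary of $\Lambda_z$;
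\item[(ii)] the first half of $W_j$ contains a unit time interval in which every site of $\Lambda_z$ has a death and none receives an arrow.
\end{itemize}

\begin{lemma}\label{clean}
A clean block contains no $1$'s. Given $\ep>0$, we can choose $K$ so that for small $\alpha$ every block is clean with probability at least $1-\ep$.
\end{lemma}

\begin{proof}
By (ii), $\Lambda_z$ has no 1's at some moment in the first half of $W_j$. If $Q_z$ had a 1 in the second half, its line of ancestors would therefore travel from the boundary of $\Lambda_z$ to $Q_z$ during $W_j$. The sites it uses are $j$-open because $\xi\le\hat\xi^{(n-2)U}$. This contradicts (i).

By \eqref{blocked}, sites are $j$-open independently with probability at most $p$. By (II), condition (i) fails for some $j$ with probability at most $CMK^de^{-cK}$. Fix $K$ so that this is less than $\ep/2$. Each half window contains $\lfloor\beta/\alpha\rfloor$ disjoint unit intervals. Each of them independently satisfies (ii), with a positive probability that does not depend on $\alpha$. So for small $\alpha$, condition (ii) fails for some $j$ with probability less than $\ep/2$.
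\end{proof}

\subsection{Counting chains of blocks}

Whether $(z,n)$ is clean depends only on the marks in $\Lambda_z\times[(n-2)U,(n+1)U]$. Hence distinct blocks whose indices agree mod 3 in every coordinate are independent. With $D=3^{d+1}$, any $k$ blocks include at least $k/D$ independent ones.

Suppose block $(z,n)$ contains a 1. Its line of ancestors visits every level from $n$ down to 2, and by Lemma \ref{clean} it meets no clean block. So there is a chain of $n-1$ distinct blocks that starts at $(z,n)$, has consecutive indices at sup distance 1, and contains no clean block. There are at most $D^{n-1}$ possible chains. Taking $\ep=(2D)^{-D}$ in Lemma \ref{clean} gives
$$
P(\text{block }(z,n)\text{ contains a }1)\le\bigl(D\ep^{1/D}\bigr)^{n-1}=2^{-(n-1)}.
$$
Only $O(n^{2d})$ blocks on level $n$ meet the region $\{(x,t):\|x\|_\infty\le t^2\}$. The first assertion of Theorem \ref{die} follows from the Borel--Cantelli lemma.

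If there are finitely many 1's initially, sum (P3) over the $(2d)^k$ routes of length $k=\lfloor t^2/2\rfloor$ from each of them. This shows that the probability of a 1 outside $[-t^2,t^2]^d$ at time $t$ tends to 0, and the second assertion follows. \qed

\end{document}
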